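\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{times}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\square$\doendproof}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Tree}{Tree}
\newcommand{\R}{\mathcal{R}}
\newcommand{\port}[1]{\langle #1\rangle}

\title{Recognizing Outerplanar Strict Confluent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An \emph{outerplanar strict confluent drawing} places the vertices of a graph on the boundary of a disk and represents each edge by a unique smooth path in a crossing-free system of arcs and junctions. Eppstein, Holten, L\"offler, N\"ollenburg, Speckmann, and Verbeek showed how to find such a drawing when the cyclic order of the vertices is given, and asked whether this can be done in polynomial time when it is not. We prove that it can, for all graphs.
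\end{abstract}

\section{Introduction}

In a confluent drawing, edges merge and separate like railway tracks, so that many dense graphs can be shown without crossings. The style was introduced by Dickerson et al.~\cite{degm}. Eppstein et al.~\cite{strict} defined its \emph{strict} variant and proved that deciding whether a graph has a strict confluent drawing is NP-complete. For outerplanar drawings with a prescribed vertex order they gave a quadratic-time algorithm. Their main open problem was whether the graphs with outerplanar strict confluent drawings, also called \emph{strict outerconfluent graphs}, can be recognized in polynomial time when no order is prescribed.

Formally, a confluent drawing consists of \emph{vertices}, \emph{junctions}, and smooth \emph{arcs} that connect them and are disjoint apart from their endpoints. The arcs at a junction have a common tangent. Two vertices are adjacent when a smooth path, which may repeat arcs but may not pass through a vertex, leads from one to the other. The drawing is \emph{strict} if no two vertices are joined by more than one smooth path, no vertex is joined to itself, and every arc lies on the path of some edge. It is \emph{outerplanar} if it lies in a disk with all vertices on the boundary.

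\paragraph{Contribution}
We answer the question of Eppstein et al. Our results are as follows.
\begin{itemize}
\item There is a deterministic polynomial-time algorithm that decides whether an arbitrary graph has an outerplanar strict confluent drawing, and constructs one if it does (Theorem~\ref{thm:main}).
\item Call a set of vertices a \emph{reach set} if, in some such drawing, it is the set reached by travelling from one point of an arc in one direction. A connected graph without a split has only polynomially many reach sets, counted over all its drawings and vertex orders. A list containing them can be computed without knowing any drawing (Theorem~\ref{thm:reach}).
\end{itemize}
The second result is the key to the first. A graph without a split can still have exponentially many feasible vertex orders, but each of its drawings can be taken apart into pieces that are described by a constant number of reach sets. The degree of the resulting polynomial is very large, and we have not tried to optimize it.

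Earlier work without a prescribed order characterizes special kinds of drawings: tree-confluent drawings~\cite{hpss}, delta-confluent drawings~\cite{delta}, and strict drawings of bipartite graphs in which each color class is consecutive~\cite{fgkn}. F\"orster et al.~\cite{fgkn} proved that strict outerconfluent graphs are outer-string graphs, a class whose recognition is NP-hard (see~\cite{ajks}). Eppstein~\cite{widths} proved that they have unbounded clique-width but bounded twin-width. Both~\cite{fgkn} and~\cite{widths} record the recognition problem as open.

We use the fixed-order algorithm of~\cite{strict} as a subroutine. Reducing to graphs without splits is standard in circle graph recognition~\cite{gsh}, and extends the way distance-hereditary graphs are drawn in~\cite{delta}. Our trees of smooth paths generalize the junction trees of~\cite{fgkn}. Dynamic programming over separators and their components was used for outer $k$-planar graphs by Kobayashi et al.~\cite{kow}; in our setting the separators have unbounded size.

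\section{Preliminaries}

Let $G=(V,E)$ be a graph with $n$ vertices. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. The \emph{trace} of a vertex $v\notin X$ on a set $X$ is $N(v)\cap X$. We say that $v$ is \emph{complete} to $X$ if its trace is $X$, and \emph{mixed} on $X$ if its trace is neither $X$ nor empty.

From now on, \emph{drawing} means outerplanar strict confluent drawing. A cyclic order of $V$ is \emph{valid} if some drawing of $G$ uses it.

\begin{theorem}[Eppstein et al.~\cite{strict}]\label{thm:fixed}
Given an $n$-vertex graph and a cyclic order of its vertices, one can decide in $O(n^2)$ time whether the order is valid, and if so construct a drawing with this order.
\end{theorem}

By expanding vertices and junctions as in~\cite{strict}, we assume that each vertex has at most one arc and that each junction has three: a \emph{stem} in one direction and two \emph{branches} in the other. Two smooth paths that cross then share an arc.

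A valid order stays valid if we delete a vertex, insert an isolated vertex, or replace a vertex by two consecutive nonadjacent copies. It also stays valid if we join two consecutive nonadjacent vertices by an edge, or identify them when their neighborhoods are disjoint. Each of these operations either removes unused arcs or changes the drawing only along the boundary.

Two edges \emph{cross} if their four endpoints alternate in the cyclic order. The first part of the next lemma is a known observation~\cite{strict,kn}.

\begin{lemma}\label{lem:cross}
Fix a valid order. If edges $ac$ and $bd$ cross, then $a$ is adjacent to $b$ or $d$. More generally, let $P$ and $P'$ be vertex-disjoint paths of $G$ with alternating ends, and let $C$ contain an endpoint of every edge of $P$. Then some vertex of $C$ has a neighbor on~$P'$.
\end{lemma}

\begin{proof}
The smooth paths for $ac$ and $bd$ share an arc. Follow the first from $a$ to this arc and continue along the second, which leads to $b$ or $d$. For the general statement, draw $P$ and $P'$ with straight chords of a circle. Some edge of $P$ must cross some edge of $P'$, and we apply the first statement to its endpoint in $C$.
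\end{proof}

A \emph{split} of a connected graph is a partition $(A,B)$ of $V$ with $|A|,|B|\ge2$ in which all vertices of $A$ with a neighbor in $B$ have the same trace on $B$. We call a graph \emph{prime} if it is connected, has at least four vertices, and has no split. A prime graph has no cut vertex, since a cut vertex together with a smallest component left by its removal would be one side of a split.

\begin{lemma}\label{lem:split}
Let $(A,B)$ be a split of $G$, and let $ab$ be an edge with $a\in A$ and $b\in B$. Then $G$ has a drawing if and only if both $G[A\cup\{b\}]$ and $G[B\cup\{a\}]$ do.
\end{lemma}

\begin{proof}
Both graphs are induced subgraphs of $G$. Conversely, place their drawings side by side, remove $b$ from the first and $a$ from the second, and join the two loose arcs. This creates exactly one path for each pair in $(N(b)\cap A)\times(N(a)\cap B)$, and no other paths.
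\end{proof}

A \emph{pointer} is an interior point $z$ of an arc together with a direction along the arc. Its \emph{reach} is the set of vertices at the ends of the smooth paths that leave $z$ in this direction. Let $X$ be this reach and let $W$ be the reach of the opposite pointer, so that every vertex of $W$ is complete to $X$. Let $T$ be the union of all smooth paths through $z$. We show in Appendix~\ref{app:trees} that $X$ and $W$ are disjoint and that $T$ is a tree with leaf set $X\cup W$.

We root $T$ at $z$, and the reach of a point of $T$ will mean the set of leaves below it. We read the vertex order starting from a vertex of $W$, so that $X$ has a first vertex $l$ and a last vertex $r$. The tree divides the disk into \emph{regions}, one for each two consecutive leaves. These are the \emph{inner regions} of $X$, the inner regions of $W$, the \emph{left flank} just before $l$, and the \emph{right flank} just after $r$. Every vertex other than a leaf lies in one region. A region has two \emph{sides}, which descend to its two leaves from a branching point or, for a flank, from $z$. A junction at which an arc of a region meets $T$ is an \emph{entry}. The following facts are also proved in Appendix~\ref{app:trees}.

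\begin{lemma}\label{lem:tree}
The regions of $T$ have these properties.
\begin{enumerate}
\item[(a)] A smooth path that arrives at $T$ from a region continues downwards in $T$.
\item[(b)] Within a region, each vertex has at most one smooth path to each side, at most one smooth path joins the two sides, and none joins a side to itself.
\item[(c)] Consider the paths within a region that enter the side with leaf $e$. If $v$ lies between $v'$ and $e$, the path from $v$ enters no higher than the path from $v'$. No path enters higher than a path from the opposite side.
\item[(d)] All vertices of one flank that have neighbors in both $X$ and $W$ have the same trace on~$X$.
\end{enumerate}
\end{lemma}

We use the following consequences throughout. The neighbors of a vertex in a region lie in that region or are leaves, and those that are leaves consist of at most one reach from each side. In particular, the traces on $X$ from the left flank are prefixes of $X$, and those from the right flank are suffixes. The path of an edge within $X$ climbs $T$, crosses one inner region of $X$ from side to side, and descends again.

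\section{Reach Sets}

A \emph{reach set} of $G$ is the reach of a pointer in some drawing of $G$. For convenience the empty set also counts as a reach set. We will generate the reach sets of a prime graph by a closure operation similar to the one that finds the smallest module containing a given set.

Fix a vertex $w$ and sets $U\subseteq N(w)$ and $O\subseteq V\setminus N[w]$. For $X\subseteq U$, call a component of $G[O]$ \emph{$X$-mixed} if one of its vertices is mixed on $X$. Call $X$ \emph{closed} if
\begin{itemize}
\item no vertex of $U\setminus X$ is mixed on $X$, and
\item no $X$-mixed component has a neighbor in $U\setminus X$.
\end{itemize}
A vertex mixed on a set is mixed on every superset that does not contain it. Hence each $I\subseteq U$ has a smallest closed superset $\cl(I)$, which we can find in polynomial time by repeatedly adding the vertices of $U$ that violate a condition. A vertex mixed on the union of two intersecting sets is mixed on one of them, so the union of two intersecting closed sets is closed.

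\begin{lemma}\label{lem:seven}
Let $G$ be prime, and fix a valid order, read starting from $w$. Let $X$ be a closed set with first vertex $l$ and last vertex $r$, and let $S=V\setminus(U\cup O)$. Suppose that
\begin{enumerate}
\item[(i)] every $X$-mixed component with a neighbor in $S$ has a neighbor in $\{l,r\}$, and
\item[(ii)] every vertex of $S$ that is mixed on $X$ precedes $l$ or follows $r$; those preceding $l$ have one common trace, a prefix of $X$, and those following $r$ have one common trace, a suffix of $X$.
\end{enumerate}
Then $X=\cl(I)$ for a set $I$ of at most seven vertices.
\end{lemma}

\begin{proof}
Let $I_0$ consist of $l$, $r$, the last vertex of the prefix in (ii), and the first vertex of the suffix, where these exist. Choose a minimal set $I=I_0\cup\{t_1,\dots,t_k\}$ with $\cl(I)=X$. We assume $k\ge2$ and show that $k\le3$.

Put $X_i=\cl(I\setminus\{t_i\})$ and $Z_i=X\setminus X_i$. Then $t_i\in Z_i$ by minimality, and $Z=\bigcup_i Z_i$ is disjoint from $I_0$. For $i\ne j$ the set $X_i\cup X_j$ is closed and contains $I$. It therefore equals $X$, and $Z_j\subseteq X_i$.

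No vertex of $Z_i$ is mixed on $X_i$. So for $u\in Z_i$ and $u'\in Z_j$ with $i\ne j$, the pairs $ul$, $uu'$, and $u'l$ are all edges or all non-edges. Since $k\ge2$, only two cases remain. In the \emph{dense} case, for every $i$ all edges between $Z_i$ and $X_i$ are present. In the \emph{sparse} case, for every $i$ none is present.

Let $C$ be an $X$-mixed component with a neighbor in $Z_i$. We claim that all neighbors of $C$ lie in $Z_i$. Since $X_i$ is closed, $C$ is not $X_i$-mixed. If $C$ had a neighbor in $X_i$, one of its vertices would therefore be complete to $X_i$. Then $C$ would have a neighbor in $Z_j$ for $j\ne i$ and would not be $X_j$-mixed either. This is impossible, because $X_i$ and $X_j$ intersect and cover $X$. So $C$ has no neighbor in $X_i$, and by (i) it has none in $S$. The claim follows because $X$ is closed.

The prefix and the suffix cut $X$ into at most three intervals. Let $u<u'$ be vertices of $Z$ in different intervals. By symmetry, assume that the prefix contains $u$ but not $u'$. Let $b\in S$ have the prefix as its trace, and let $e$ be the last vertex of the prefix, so that
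\[
w<b<l<u<e<u'.
\]
We apply Lemma~\ref{lem:cross} three times. In the dense case, $bu$ crosses $lu'$ and $u'$ is not adjacent to $b$, so $uu'$ is an edge. In the sparse case $uu'$ is not an edge, since it would cross $we$ and $e$ is adjacent to neither of its ends. In both cases no $X$-mixed component is adjacent to both $u$ and $u'$, since it would then have $e$ or $w$ as a neighbor, contrary to the claim.

Now let $Z'$ be the part of $Z$ in one interval, and let $A$ consist of $Z'$ and the $X$-mixed components adjacent to it. These components have no neighbors outside $A$. Moreover, no vertex outside $A$ is mixed on $Z'$. We have just shown this for $X\setminus Z'$. It holds for $U\setminus X$ because $X$ is closed, for $O\setminus A$ by the choice of $A$, and for $S$ by (ii). As $l,w\notin A$ and $G$ has no split, $|A|\le1$. Hence $k\le|Z|\le3$.
\end{proof}

Let $\R_0$ consist of all singletons and all sets $\cl(I)$ with $|I|\le7$ that arise from two distinct vertices $w,w'$ by taking
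\begin{equation}\label{eq:first}
U=N(w)\cap N(w'),\qquad O=V\setminus(N[w]\cup N[w']).
\end{equation}

\begin{lemma}\label{lem:stem}
In a drawing of a prime graph, let a pointer lie on the stem of a junction and point away from the junction. Then its reach $X$ belongs to $\R_0$.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be the leaves in $W$ of the left and right flank, and use \eqref{eq:first}. Then $X\subseteq U$. The part of $T$ leading to $W$ branches before it has any entry. Thus $w\ne w'$, and a flank vertex with a neighbor in $W$ is adjacent to exactly one of $w$ and $w'$. Consequently, a flank vertex belongs to $S$ if it has a neighbor in $W$, and to $O$ otherwise. All vertices in inner regions of $X$ belong to $O$.

A vertex mixed on $X$ lies in a flank or an inner region of $X$, so it is not in $U$. An $X$-mixed component has no neighbor in $W$, so it stays within one such region and its neighbors in $U$ belong to $X$. Hence $X$ is closed. If the component has a neighbor in $S$, it lies in a flank and is adjacent to $l$ or $r$. This is condition (i) of Lemma~\ref{lem:seven}, and condition (ii) follows from Lemma~\ref{lem:tree}(d).
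\end{proof}

Let $\R$ consist of the empty set and all sets $Y\cup Z\cup\cl(I)$ with $Y,Z\in\R_0$ and $0\le|I|\le7$, where the closure arises from a vertex $w$ by taking
\begin{equation}\label{eq:second}
U=N(w)\setminus(Y\cup Z),\qquad O=V\setminus N[w].
\end{equation}

\begin{theorem}\label{thm:reach}
For a prime graph $G$, the family $\R$ has size $O(n^{26})$, can be computed in polynomial time, and contains every reach set of $G$.
\end{theorem}

\begin{proof}
The bounds follow from $|\R_0|=O(n^9)$. Let $X$ be the reach of a pointer. Singletons belong to $\R$, so assume $|X|\ge2$. Let $j$ be the highest branching point in the part of $T$ leading to $X$. Let $Y$ be the reach of the highest entry on the path from $j$ to $l$, or $\{l\}$ if this path has no entry. Define $Z$ in the same way using $r$. Then $Y$ is a prefix of $X$, $Z$ is a disjoint suffix, and both belong to $\R_0$ by Lemma~\ref{lem:stem}. If $X^\circ=X\setminus(Y\cup Z)$ is empty we are done. Otherwise choose $w\in W$ and use \eqref{eq:second}, so that $S=Y\cup Z\cup\{w\}$. We check that Lemma~\ref{lem:seven} applies to $X^\circ$.

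A flank vertex is complete to $X$ or has its trace inside $Y$ or $Z$. So a vertex outside $X$ that is mixed on $X^\circ$ lies in an inner region of $X$, and hence in $O$. Its component of $G[O]$ stays in that region and has all its neighbors in $X$. Thus $X^\circ$ is closed.

If such a component has a neighbor in $Y$, it is adjacent to the first vertex $l^\circ$ of $X^\circ$. Otherwise a path through it from $Y$ to $X^\circ$, together with the edge $wl^\circ$, would contradict Lemma~\ref{lem:cross}. The same argument for $Z$ gives (i).

For (ii), consider an edge from $y\in Y$ to $x\in X^\circ$. Its path crosses an inner region of $X$, starting at an entry above $y$ on the left side. By the choice of $Y$, the reach of this entry is contained in $Y$, so the left leaf of the region is in $Y$. The right leaf is not, since otherwise all leaves below the two sides, including $x$, would be in $Y$. The region is therefore the one immediately after $Y$, and only one path joins its sides. So all vertices of $Y$ with a neighbor in $X^\circ$ have the same trace on $X^\circ$, and it is a prefix. The argument for $Z$ is symmetric.
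\end{proof}

\section{Drawings Without a Fixed Vertex Order}

We now describe the subproblems of a dynamic program for a prime graph $G$. Each is an induced subgraph with extra vertices that stand for its connections to the rest of the drawing. There may be many extra vertices, but their neighborhoods and their order are determined by a few reach sets. It will suffice to store one solution for each subproblem.

\subsection{Pieces}

A \emph{piece} is a graph consisting of an induced subgraph $G[A]$ and a left-to-right list of additional vertices, called \emph{ports}. We call $A$ the \emph{body}. A \emph{layout} is a drawing of the piece in a rectangle, with the body on the bottom side and the ports in their given order on the top side. A linear order of $A$ is \emph{good} if it occurs in a layout. We use two kinds of pieces.

\paragraph{Links}
A link represents the part of a drawing between two trees. For disjoint sets $Y,K,Z\subseteq V$, the piece $\Link(Y,K,Z)$ has body $K$. For each nonempty trace $P$ on $Y$ of a vertex of $K\cup Z$, it has a \emph{$Y$-port} $[P]$, adjacent to those vertices of $K$ whose trace on $Y$ is exactly $P$. The $Z$-ports are defined symmetrically. We require the traces on $Y$ to be nested, and likewise those on $Z$. We list the $Y$-ports in increasing order, followed by the $Z$-ports in decreasing order.

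If $G$ has edges between $Y$ and $Z$, we require them to form a complete bipartite graph between subsets $Y'$ and $Z'$, and we make $[Y']$ and $[Z']$ adjacent. In a link that has a layout, these are the largest $Y$-port and the largest $Z$-port. Indeed, a port between them would have an edge to $K$ that violates Lemma~\ref{lem:cross}.

\paragraph{Tree pieces}
A tree piece represents a tree with leaf set $X$ together with components attached only to $X$. Let $X\cap A\ne\emptyset$ and $Q=X\setminus A$. A \emph{visitor} is a vertex outside $A\cup X$ with a neighbor in $A$. A piece $\Tree(X,A)$ has body $A$ and, for each trace $P$ of a visitor on $X$, a port $\port P$ adjacent to the vertices of $P\cap A$. We require that one of these is the \emph{top port} $\port X$, and that the other traces are nonempty subsets of $X\cap A$. Those containing a specified vertex $l\in X$ give the \emph{left ports}, and the rest give the \emph{right ports}. Each of these two families must be nested. We list the left ports in increasing order, then the top port, then the right ports in decreasing order.

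The piece is \emph{full} if $Q=\emptyset$ and \emph{partial} otherwise. A partial piece must have no right ports. Instead, its list continues with ports $[P]$, where $P$ ranges over $Q$ and the nonempty traces on $Q$ of vertices of $A$. These sets must be nested and are listed in decreasing order. The port $[P]$ is adjacent to the vertices of $A$ whose trace on $Q$ is exactly $P$, and $[Q]$ is also adjacent to the top port. Partial pieces allow two trees to share a subtree.

\paragraph{Useful pieces}
We call a piece \emph{useful} if it satisfies (U1) and, according to its kind, (U2) or (U3).
\begin{enumerate}
\item[(U1)] It has a layout. Each of its layouts is part of a drawing of $G$ in which the ports are interior points of arcs, and in which the pointer leaving the layout at any port $[P]$ has reach $P$.
\item[(U2)] For a link, $Y$ and $Z$ are reach sets and $K$ is a union of components of $G-(Y\cup Z)$. Either each of these components has neighbors in both $Y$ and $Z$, or one of $Y,Z$ is empty and each component contains a vertex complete to the other, nonempty one.
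\item[(U3)] For a tree piece, $X$ and $Q$ are reach sets and $A\setminus X$ is a union of components of $G-X$, each with a neighbor in $X\cap A$. There are also two reach sets $M_l,M_r$ disjoint from $A\cup X$, called \emph{markers}. The component of $G-X$ containing a visitor meets $M_l$, $M_r$, or $M_l\cup M_r$, according as its trace gives a left, right, or top port.
\end{enumerate}

Fix a vertex $\rho$. The \emph{root piece} $\Tree(N(\rho),V\setminus\{\rho\})$ is $G$ itself, with $\rho$ as its only port. If $G$ has a drawing, the root piece is useful, with both markers equal to $\{\rho\}$.

We \emph{rank} pieces by the size of their bodies. Among pieces with bodies of equal size, full tree pieces come first, then partial tree pieces, then links. The algorithm rests on two lemmas, which we prove in Appendix~\ref{app:pieces}.

\begin{lemma}\label{lem:list}
For a prime graph, one can compute in polynomial time a list of pieces that contains every useful piece.
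\end{lemma}

\begin{lemma}\label{lem:decompose}
Let $H$ be a useful piece whose body has at least two vertices. Then there is a sequence of at most five useful pieces of lower rank whose bodies partition the body of $H$, such that every concatenation of good orders for these pieces, taken in sequence, is good for $H$.
\end{lemma}

\subsection{Algorithm}

Step~1 reduces the input to prime graphs. Steps~2--4 are run on each of them, and step~5 combines the results.

\begin{enumerate}
\item Divide the input into connected components. While one of the current graphs has a split, replace it by the two graphs of Lemma~\ref{lem:split}. Draw the graphs with at most three vertices directly.
\item Compute $\R$ and the list of Lemma~\ref{lem:list}, including the root piece. Sort the list by rank.
\item Process the pieces in this order. If the body has at most one vertex, try its only order. Otherwise, try every order of the body that is a concatenation of at most five previously stored orders. To try an order, append the ports from right to left and apply Theorem~\ref{thm:fixed} to the piece. Store the first order that succeeds, if any.
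\item If no order is stored for the root piece, reject. Otherwise append $\rho$ to this order and construct a drawing by Theorem~\ref{thm:fixed}.
\item Join the drawings as in Lemma~\ref{lem:split}, and place the drawings of different components next to each other.
\end{enumerate}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a graph with no prescribed vertex order, decides whether it has an outerplanar strict confluent drawing and constructs one if it does.
\end{theorem}

\begin{proof}
A split can be found in polynomial time if one exists~\cite{cunningham}. Lemma~\ref{lem:split} replaces a connected graph on $m$ vertices by two connected graphs with at least three vertices each and $m+2$ in total, so step~1 makes $O(n)$ replacements. The list has polynomial length, and so step~3 makes polynomially many tests, each on a graph with $O(n)$ vertices.

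By Lemma~\ref{lem:split}, it suffices to prove correctness for a prime graph $G$. Every stored order is good, so the algorithm accepts only if $G$ has a drawing. Conversely, induction on rank with Lemmas~\ref{lem:list} and~\ref{lem:decompose} shows that an order is stored for every useful piece. If $G$ has a drawing, the root piece is one of them.
\end{proof}

\section{Conclusions}

The prescribed vertex order can be dropped from the polynomial-time result of Eppstein et al. Strict confluent drawing is thus NP-complete in the plane~\cite{strict} but polynomial when the vertices must lie on the boundary of a disk. Our algorithm is far too slow for practical use, and it remains open whether one can come close to the $O(n^2)$ bound for a fixed order. The proof depends on strictness through Lemma~\ref{lem:tree}. Can outerplanar confluent drawings that need not be strict also be found in polynomial time?

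\begin{thebibliography}{11}

\bibitem{ajks}
T.~Anti\'c, V.~Jel\'{\i}nek, J.~Kratochv\'{\i}l, and P.~Stumpf.
\newblock Two results on outer-string graphs.
\newblock arXiv:2605.12253, 2026.

\bibitem{cunningham}
W.~H. Cunningham.
\newblock Decomposition of directed graphs.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 3(2):214--228, 1982.

\bibitem{degm}
M.~Dickerson, D.~Eppstein, M.~T. Goodrich, and J.~Y. Meng.
\newblock Confluent drawings: Visualizing non-planar diagrams in a planar way.
\newblock {\em J. Graph Algorithms Appl.}, 9(1):31--52, 2005.

\bibitem{widths}
D.~Eppstein.
\newblock The widths of strict outerconfluent graphs.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 26(3), 2024. arXiv:2308.03967.

\bibitem{delta}
D.~Eppstein, M.~T. Goodrich, and J.~Y. Meng.
\newblock Delta-confluent drawings.
\newblock In {\em Graph Drawing 2005}, volume 3843 of {\em LNCS}, pages 165--176. Springer, 2006.

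\bibitem{strict}
D.~Eppstein, D.~Holten, M.~L\"offler, M.~N\"ollenburg, B.~Speckmann, and K.~Verbeek.
\newblock Strict confluent drawing.
\newblock {\em J. Comput. Geom.}, 7(1):22--46, 2016. arXiv:1308.6824.

\bibitem{fgkn}
H.~F\"orster, R.~Ganian, F.~Klute, and M.~N\"ollenburg.
\newblock On strict (outer-)confluent graphs.
\newblock {\em J. Graph Algorithms Appl.}, 25(1):481--512, 2021.

\bibitem{gsh}
C.~P. Gabor, K.~J. Supowit, and W.-L. Hsu.
\newblock Recognizing circle graphs in polynomial time.
\newblock {\em J. ACM}, 36(3):435--473, 1989.

\bibitem{hpss}
P.~Hui, M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}.
\newblock Train tracks and confluent drawings.
\newblock {\em Algorithmica}, 47(4):465--479, 2007.

\bibitem{kn}
F.~Klute and M.~N\"ollenburg.
\newblock Towards characterizing strict outerconfluent graphs.
\newblock In {\em Graph Drawing 2017}, pages 612--614. Springer, 2018.

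\bibitem{kow}
Y.~Kobayashi, Y.~Okada, and A.~Wolff.
\newblock Recognizing 2-layer and outer $k$-planar graphs.
\newblock arXiv:2412.04042, 2024.

\end{thebibliography}

\appendix

\section{Trees of Smooth Paths}\label{app:trees}

A drawing contains no closed smooth curve, because the path of an edge using one of its arcs could be extended by an extra turn around it~\cite{strict}. Hence every smooth path extends to a path between vertices.

To see that $T$ is a tree, suppose that some arc can be reached from $z$ in two ways. If both ways leave $z$ in the same direction, extend them backwards to a common vertex. We obtain two paths between the same vertices if they traverse the arc in the same direction, and a path from a vertex to itself if they do not. If the two ways leave $z$ in opposite directions, we obtain a path from a vertex to itself or a closed smooth curve, respectively. All these outcomes are forbidden. So $T$ is a tree, and $X$ and $W$ are disjoint.

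\begin{proof}[of Lemma~\ref{lem:tree}]
(a) If the path continued upwards, its reverse would extend a smooth path from $z$ and would itself belong to $T$. Once it heads downwards, it stays in $T$ by the definition of $T$.

(b) Any path that enters a side can be continued to the leaf of that side. A violation would therefore give two paths between the same vertices, or a path from a leaf to itself.

(c) Two paths that violate the statement have alternating ends on the boundary of the region, so they share an arc. If they traverse it in the same direction, the start of either one has two paths to the side. Otherwise we obtain a path from the side to itself. Both contradict (b).

(d) Let $v$ and $v'$ be two such vertices, with $v$ closer to the leaf of the flank in $X$. The path from $v$ to the side leading to $W$ crosses the path from $v'$ to the side leading to $X$. If they shared an arc in opposite directions, they would give a path between the two leaves of the flank that avoids $z$, in addition to the one through $z$. So they share an arc in the same direction. Then $v$ reaches the entry used by $v'$, and by (b) it reaches no other entry on that side.
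\end{proof}

\section{Properties of Pieces}\label{app:pieces}

We decompose a useful piece $H$ with body $A$ by fixing a layout and cutting it along the tree $T$ of a port $p$. More precisely, $T$ belongs to a pointer on the arc of $p$ that points away from $p$, so $W=\{p\}$. The chosen port will have a neighbor in $A$. It will be adjacent to at most one other port $q=[Q]$, which immediately follows it in the list and is thus the last leaf. If there is no such port, put $Q=\emptyset$.

We identify the leaf $q$ with the set $Q$. The reach of each point below the pointer is then a subset of
\[
X=(N_H(p)\cap A)\cup Q,
\]
and by (U1) it is a reach set of $G$. Call the components of $G[A\setminus X]$ \emph{islands}. Each island lies in one region.

\begin{lemma}\label{lem:islands}
Let $C$ be an island adjacent to a leaf $e\in A$ of its region. On the side ending at $e$, the paths from $C$ enter no higher than those from
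\begin{itemize}
\item a port in the region,
\item the opposite side, or
\item another island $C'$ of the region that has a neighbor $f$ in $H$ not adjacent to $C$.
\end{itemize}
\end{lemma}

\begin{proof}
No port or leaf lies between a vertex $v\in C$ and $e$. By Lemma~\ref{lem:tree}(c), it suffices to show that no $v'\in C'$ lies there either. If one did, then since $f$ is a port or a leaf, the paths from $v$ through $C$ to $e$ and from $v'$ through $C'$ to $f$ would have alternating ends. But $C$ has no neighbor on the second path, contradicting Lemma~\ref{lem:cross}.
\end{proof}

\begin{lemma}\label{lem:cut}
The following graphs have drawings in the order inherited from the layout.
\begin{enumerate}
\item[(a)] Take a set $K$ of vertices of $H$ in one region. For each reach $P$ of an entry used by a path from $K$ or from the opposite side, add a port $[P]$ to $H[K]$. Add the edges that these paths represent.
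\item[(b)] Take a point $t$ of $T$ with reach $X'\subseteq X$. Keep the leaves below $t$ and all vertices between them. From the regions just before and just after these leaves, keep any islands whose neighbors all lie below $t$. Add the port $\port{X'}$. For each of the two extreme paths below $t$, add ports $\port P$ for any reaches $P$ on this path that contain the traces of all island vertices kept on that side.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut out the region and turn its entries into vertices. The result is strict, since its smooth paths extend to paths between vertices in the layout. By Lemma~\ref{lem:tree}(b), entries on one side are nonadjacent and have disjoint neighborhoods. Those with the same reach are consecutive, so we may identify them. Then delete the unwanted vertices.

(b) Cut out the part between and including the two extreme paths, with $t$ as the port $\port{X'}$. By Lemma~\ref{lem:tree}(a,b), it contains the paths of all edges among its vertices. Attaching arcs to the extreme paths from outside provides any number of copies of $\port P$ for each reach $P$ on them, in nested order. On each side, draw the kept islands by (a), retaining only the ports adjacent to them and no edges between ports. Join each port $[P]$ of this drawing to a copy of $\port P$ by nested arcs. The required ports have equal or larger reaches, so they can be attached above these arcs.
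\end{proof}

\subsection{Decomposing a Link}\label{app:link}

Let $H=\Link(Y,K,Z)$ be useful, with $K\ne\emptyset$. We assume $Y\ne\emptyset$. The case $Y=\emptyset$ is the mirror image of the case $Z=\emptyset$, which produces no partial piece.

If the largest $Y$-port has no neighbor in $K$, it is adjacent only to the largest $Z$-port. In that case set it aside, together with that $Z$-port if the latter also has no neighbor in $K$. These ports are consecutive, so they and their edge can be restored to any layout of what remains.

Let $p=[Y']$ be the largest remaining $Y$-port, and let $D\ne\emptyset$ be its set of neighbors in $K$. Define $q$, $Q$, and $X=D\cup Q$ as above. The other $Y$-ports lie in the left flank. If $Q=\emptyset$, all $Z$-ports lie in the right flank. Otherwise $q$ is the largest $Z$-port, and the others lie in the last inner region.

\begin{lemma}\label{lem:meets}
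Every component of $G[K]$ meets $D$.
\end{lemma}

\begin{proof}
If $Z=\emptyset$, this follows directly from (U2). Otherwise, a component avoiding $D$ contains the interior of a path from a smaller $Y$-port to a $Z$-port. The ends of this path alternate with those of an edge $pd$, where $d\in D$. The component is adjacent to neither $p$ nor $d$, contradicting Lemma~\ref{lem:cross}.
\end{proof}

Thus every island has a neighbor in $D$. Let $K_1$ be the union of the islands with a neighbor in $Y$; they lie in the left flank. If $Q=\emptyset$, let $K_2$ be the union of the islands with a neighbor in $Z$; they lie in the right flank. If $Q\ne\emptyset$, put $K_2=\emptyset$. With $A'=K\setminus(K_1\cup K_2)$, the new pieces are
\[
\Link(Y,K_1,X),\qquad \Tree(X,A'),\qquad \Link(X,K_2,Z),
\]
where the last is omitted if $Q\ne\emptyset$. All have lower rank than $H$. Here and below, the specified vertex $l$ of a new tree piece is its first leaf.

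\paragraph{The pieces have layouts}
The edges between $Y$ and $X$ form the complete bipartite graph on $Y'$ and $X$. Apply Lemma~\ref{lem:cut}(a) to $K_1$ and the smaller $Y$-ports, insert $[Y']$ and, if necessary, $[X]$, and join these two ports. This is a layout of the first link.

Suppose $Q=\emptyset$. Every $Z$-port adjacent to $D$ is adjacent to the last vertex of $D$, so there is at most one such port. Hence any edges between $X$ and $Z$ form a complete bipartite graph, and Lemma~\ref{lem:cut}(a), applied to $K_2$ and the $Z$-ports, gives a layout of the last link.

The visitors of the tree piece lie in $Y\cup K_1$ or, if $Q=\emptyset$, in $K_2\cup Z$. Their traces are reaches on the left and right flank, respectively, and the vertices of $Y'$ supply the top port. By Lemma~\ref{lem:islands}, these traces contain those of the vertices of $A'$ in the same flank. If $Q\ne\emptyset$, the smaller $Z$-ports have all their neighbors in $A'$, so the ports $[P]$ of the tree piece are exactly the $Z$-ports of $H$. Lemma~\ref{lem:cut}(b) now gives a layout of the tree piece.

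\paragraph{Conditions (U2) and (U3)}
The islands in $K_1$ have neighbors in $Y$ and in $X$, and nowhere else. The same holds for $K_2$ with $X$ and $Z$. The remaining islands have a neighbor in $D$ and all their neighbors in $X$; when $Q\ne\emptyset$ we use here that every trace on $Z$ is contained in $Q$. As markers we take $M_l=Y$, and $M_r=Z$ if $Q=\emptyset$ or $M_r=\emptyset$ otherwise.

\paragraph{Reassembly}
Place arbitrary layouts of the new pieces side by side. Join each $X$-port $[P]$ of a link to the port $\port P$ of the tree piece, duplicating $\port X$ if both links need it. The port orders make the joining arcs nested, so they do not cross. No two ports of the form $\port P$ are adjacent, so a smooth path uses at most one joining arc. The paths that use one connect each remaining vertex or port of a link, once, to each leaf in $X$ that it is adjacent to in $H$. These are exactly the missing edges of $H$. After restoring the ports set aside, we have a layout of $H$ with the concatenated order.

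\subsection{Decomposing a Tree Piece}\label{app:treepiece}

Let $H=\Tree(X,A)$ be useful, with $|A|\ge2$, and let $p$ be its top port. Then $p$ has at least two neighbors. Otherwise $X$ would be a single vertex separating $A\setminus X$ from a visitor, but $G$ has no cut vertex.

The first branching point of $T$ divides $X$ into a left part $Y$ and a right part $Z\supseteq Q$. Call the region between them the \emph{middle region}. The left and right ports of $H$ lie in the corresponding flanks, so their traces are contained in $Y$ and $Z$, respectively. If $Q\ne\emptyset$, the right flank is empty and the ports $[P]$ with $P\ne Q$ lie in the last inner region. That region is the middle region exactly when $Z=Q$.

An island with neighbors in both $Y$ and $Z$ lies in the left flank, the middle region, or the right flank. Let $K_0$, $K_1$, and $K_2$ be the unions of these islands in the three regions. Let $A_Y$ consist of $Y$ and the islands with neighbors only in $Y$. Let $A_Z$ consist of $Z\cap A$ and the islands with neighbors only in $Z$. The new pieces are
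\begin{gather*}
\Link(\emptyset,K_0,X),\quad \Tree(Y,A_Y),\quad \Link(Y,K_1,Z),\\
\Tree(Z,A_Z),\quad \Link(X,K_2,\emptyset).
\end{gather*}
If $Z=Q$, then $A_Z=\emptyset$ by (U3), and we omit the fourth piece. Each new body is smaller than $A$, except that $A_Y=A$ is possible when $Z=Q$. In that case $H$ is partial and $\Tree(Y,A_Y)$ is full, so the rank always decreases.

A reach on the left flank that meets $Z$ equals $X$. Thus every island in $K_0$ contains a vertex complete to $X$. By Lemma~\ref{lem:tree}(c), it follows that $H$ has no left ports if $K_0\ne\emptyset$. The symmetric statements hold for $K_2$.

\paragraph{The pieces have layouts}
Any edges between $Y$ and $Z$ form a complete bipartite graph. If $Z\ne Q$, this holds because they all use the unique path across the middle region. If $Z=Q$, it holds because every port $[P]$ adjacent to $Y$ is adjacent to the last vertex of $Y$, so there is at most one such port. Lemma~\ref{lem:cut}(a) gives layouts of the three links. When $Z=Q$, we apply it to $K_1$ together with the ports in the middle region.

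The left ports of $\Tree(Y,A_Y)$ come from vertices of $K_0$ or from left ports of $H$. Its right ports come from vertices of $K_1\cup Z$. All its other visitors are complete to $X$, and such a visitor exists because $H$ has a top port. By Lemma~\ref{lem:islands}, the traces on each side contain those of the island vertices of $A_Y$ on that side. So Lemma~\ref{lem:cut}(b) gives a layout. The same argument applies to $\Tree(Z,A_Z)$. If this piece is partial, it has no right ports and inherits all the ports $[P]$ of $H$.

\paragraph{Conditions (U2) and (U3)}
The statements about components follow from the definitions and the observation about $K_0$ and $K_2$. For $\Tree(Y,A_Y)$, take $Z$ as the right marker. As the left marker take $Z$ if $K_0\ne\emptyset$, and the left marker of $H$ otherwise. Every visitor belongs to $Z$ or is connected to it in $G-Y$, except possibly those coming from left ports of $H$. These occur only if $K_0=\emptyset$, and they are connected to the old left marker. The markers for $\Tree(Z,A_Z)$ are chosen symmetrically.

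\paragraph{Reassembly}
Place arbitrary layouts of the new pieces side by side, and duplicate top ports as needed. Join each port $[P]$ of the middle link to the port $\port P$ of the tree piece that it faces. Above these arcs, identify a copy of $\port Y$ with a copy of $\port Z$ to form $\port X$. If $Z=Q$, instead keep the $Z$-ports of the middle link, insert $[Q]$ if it is absent, and form $\port X$ by making a copy of $\port Y$ adjacent to $[Q]$.

To the left of $\port X$ we now have the left ports of $\Tree(Y,A_Y)$, followed by a copy of $\port Y$ if one is needed. If $K_0=\emptyset$, they are the left ports of $H$. Otherwise join them, and a copy of $\port X$, to the matching ports of the first link. Do the same on the right.

All joining arcs are nested. The new smooth paths represent, once each, the missing edges from $K_0\cup K_1\cup K_2$ to the leaves, the missing edges between $Y$ and $Z$ (through the two adjacent ports of the middle link), and the edges at the ports $\port P$ of $H$. No other paths arise, since a path entering a tree piece through a port $\port P$ ends in its body or at $[Q]$. We obtain a layout of $H$ with the concatenated order.

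\subsection{Proofs of the Two Lemmas}

\begin{proof}[of Lemma~\ref{lem:decompose}]
Sections~\ref{app:link} and~\ref{app:treepiece} establish everything except the second sentence of (U1) for the new pieces. Take any layout of one of them, and complete it with layouts of the others. The reassembly uses every port and discards no arc, so the given layout is part of a layout of $H$, and hence of a drawing of $G$. Each of its ports $[P]$ either leads to the port $[P]$ of $H$ or is joined to a port $\port P$. In both cases the outward pointer has reach $P$.
\end{proof}

\begin{proof}[of Lemma~\ref{lem:list}]
By Lemma~\ref{lem:meets}, the body of a useful link is the union of the components of $G-(Y\cup Z)$ that meet a certain reach set $X$. (For an empty body take $X=\emptyset$.) So the link is determined by three reach sets.

By (U3), the body of a useful tree piece consists of $X\setminus Q$ and those components of $G-X$ that have a neighbor in $X\setminus Q$ and avoid $M_l\cup M_r$. Indeed, the components in the body avoid the markers, and any other component with such a neighbor contains a visitor and so meets a marker. The piece is therefore determined by the four reach sets $X,Q,M_l,M_r$ and the vertex $l$.

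By Theorem~\ref{thm:reach} all these sets belong to $\R$. We try the $O(n|\R|^4)$ choices, compute the body and the traces for each, and keep the choices that satisfy the definition of a link or a tree piece.
\end{proof}

\end{document}
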